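\documentstyle[pre,eqsecnum,aps]{revtex}
\begin{document}
\draft
\title{A SHARP LOWER BOUND ON DOMAIN GROWTH IN \\
ONE-DIMENSIONAL SYSTEMS WITH LONG-RANGE INTERACTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the noiseless coarsening of domain walls in a one-dimensional scalar system with attractive $r^{-(1+\sigma)}$ interactions. The accepted growth law, $L\sim t^{1/(1+\sigma)}$, rests on scaling assumptions for both equal-time and two-time correlations. We prove a sharp lower bound with no such assumption: an interval of length $\eta\, t^{1/(1+\sigma)}$ is free of walls with probability at least $\frac12-O(\eta|\ln\eta|^{1/\sigma})$. This holds for every $\sigma>0$ and at every time, uniformly in the system size and the initial density. It applies to all symmetric initial ensembles that obey the FKG inequality, including uncorrelated ones, and the constant $\frac12$ is optimal for this class. The correlation length is therefore at least a constant times $t^{1/(1+\sigma)}$, with no logarithmic loss and no time average. If it stays within a fixed multiple of the average domain size, then both lengths are bounded above and below by multiples of $t^{1/(1+\sigma)}$.
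\end{abstract}

\section{Introduction}
\label{SEC:INTRO}

After a quench into an ordered phase, a system is left as a mosaic of domains, which coarsens as the defects between them disappear. Most theories of this process begin by supposing that one growing length characterizes the mosaic, and then determine how that length depends on time \cite{BrayReview}. In a one-dimensional (1D) scalar system the defects are point-like walls, moved only by their mutual forces. Such a system is simple enough that one can ask how much of the growth law follows from the equations of motion alone.

For attractive interactions decaying as $r^{-(1+\sigma)}$, the law $L\sim t^{1/(1+\sigma)}$ was predicted for $0<\sigma<1$ in Refs.~\cite{Bray93,Bray94}. Lee and Cardy \cite{Lee93} found the same law for $\sigma>1$, but saw signs of anomalous, size-dependent behavior for $\sigma\leq1$. Rutenberg and Bray \cite{RB} extended the ``Energy-Scaling'' prediction to all $\sigma>0$, and supported it with larger simulations. Their argument assumes scaling forms for the equal-time and two-time correlations, and balances the interaction energy against the dissipation of slowly moving walls. Later studies have treated persistence \cite{Ispolatov} and the stochastic Ising chain \cite{Corberi}. The limit $\sigma\rightarrow\infty$ is exactly soluble \cite{Nagai86,RB}, and its approach to scaling has been proved \cite{Gallay}.

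Less has been established at finite $\sigma$. The wall dynamics is known to be well posed for finitely many walls on a line \cite{Meurs}. General methods, such as that of Kohn and Otto \cite{Kohn}, give {\em upper} bounds on coarsening rates. Helmers, Niethammer and Vel\'azquez \cite{Helmers} obtained such a bound for a model with nearest-neighbor power-law forces, and pointed out the difficulty of the opposite direction. Equally spaced walls never move, so no lower bound can hold for all initial states. One has to show that a random state does not linger near an unstable configuration, at any stage of its history. We know of no published lower bound on growth for the long-range model.

Here we prove such a bound, with the predicted power of $t$, for all $\sigma>0$ (section \ref{SEC:LR}). We then use it to derive the two-sided growth law from a single inequality between two lengths, which is much weaker than the scaling hypothesis (section \ref{SEC:GROWTH}). That inequality is the one assumption that we have not been able to remove.

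The proof combines two known ideas. In a dynamics that preserves a partial order, unstable orbits lie on sets of mutually unordered states \cite{Hirsch}. The Harris--FKG correlation inequality \cite{FKG} limits the probability of an unordered set (see \cite{Gladkov} for this use and for refinements). What we add is a quantitative form of the first idea, valid through annihilations, and a way of applying the second at all length scales at once.

The underlying field theory has the energy
\begin{equation}
H[\phi]=\int dx\left[(\partial_x\phi)^2+(\phi^2-1)^2\right]
+\int dx\,dy\,\frac{[\phi(x)-\phi(y)]^2}{|x-y|^{1+\sigma}},
\end{equation}
with a short-distance cutoff if $\sigma\geq2$, and relaxes at zero temperature by $\partial_t\phi=-\delta H/\delta\phi$. At late times it is described by sharp walls with pair forces $\pm l^{-\sigma}$ \cite{Lee93,RB}. As in those works, we take the wall dynamics as the model. All of our results refer to it. We write
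\begin{equation}
z=1+\sigma .
\end{equation}

\section{Long-range attractive interactions}
\label{SEC:LR}

Let $\phi(x,t)=\pm1$ be periodic in $x$, with period $L_\infty$ and finitely many walls per period, at $\cdots<r_i<r_{i+1}<\cdots$. Walls of opposite sign attract, walls of the same sign repel, and walls annihilate in pairs on contact. Including all periodic images, the equation of motion is
\begin{equation}
\label{EQN:MOTION}
\dot r_i=A_i-B_i,\qquad
A_i=\sum_{k\geq1}\frac{(-1)^{k+1}}{(r_{i+k}-r_i)^{\sigma}},\qquad
B_i=\sum_{k\geq1}\frac{(-1)^{k+1}}{(r_i-r_{i-k})^{\sigma}} .
\end{equation}
The series alternate, so they converge for all $\sigma>0$, and
\begin{equation}
\label{EQN:ALT}
0<A_i<(r_{i+1}-r_i)^{-\sigma},\qquad 0<B_i<(r_i-r_{i-1})^{-\sigma}.
\end{equation}
For a wall with $\phi=+1$ on its left, pairing successive terms gives
\begin{equation}
\label{EQN:PULL}
A_i=\sigma\int_{y>r_i,\ \phi(y)=+1}\frac{dy}{(y-r_i)^{z}},\qquad
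B_i=\sigma\int_{y<r_i,\ \phi(y)=-1}\frac{dy}{(r_i-y)^{z}} .
\end{equation}
For a wall of the other sign, the two phases are exchanged. We call $p_i=A_i+B_i$ the {\em pull} on the wall. It bounds the speed, but unlike the speed it does not vanish in an unstable equilibrium.

We need three properties of this dynamics.

(i) {\em Symmetry.} It is invariant under translation, reflection, $\phi\rightarrow-\phi$, and the rescaling $x\rightarrow bx$, $t\rightarrow b^zt$.

(ii) {\em Ordering.} If two solutions satisfy $\phi\leq\phi'$ everywhere at one time, they do so at all later times. This is shown in Appendix \ref{APP:DYN}, together with the existence of solutions.

(iii) {\em Persistence.} If there is no wall in $|x-x_0|<2a$ at time $s$, then $\phi$ is unchanged in $|x-x_0|<a$ up to time $s+a^z$. Indeed, while a domain covers the smaller interval, (\ref{EQN:ALT}) limits the inward speed of each of its ends to $(2a)^{-\sigma}$, and annihilations can only enlarge it.

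The initial configuration is random, and we make two assumptions about its distribution. It is {\em symmetric}: $\phi$ and $-\phi$ are equally likely. It is also {\em associated}, which means that it obeys the FKG inequality
\begin{equation}
\label{EQN:FKG}
{\rm Prob}(E\cap E')\geq{\rm Prob}(E)\,{\rm Prob}(E')
\end{equation}
for all increasing events $E$ and $E'$. An event is increasing if, whenever it contains $\phi$, it contains every $\phi'\geq\phi$. These assumptions hold for independent random spins, for a Poisson distribution of walls of any density, and for any ferromagnetic Ising chain in zero-field equilibrium at any temperature (Appendix \ref{APP:FKG}). They therefore cover the standard quench from the disordered phase.

Let $Q(l,t)$ be the probability that an interval of length $l$, placed uniformly at random, contains no wall at time $t$. Our main result is that, for every $\sigma>0$ and every symmetric associated ensemble,
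\begin{equation}
\label{EQN:MAIN}
Q(\eta\,t^{1/z},t)\geq\frac12-K\eta\,|\ln\eta|^{1/\sigma},
\qquad t>0,\quad 0<\eta\leq\frac12 .
\end{equation}
The constant $K$ depends only on $\sigma$. It does not depend on $t$, on $L_\infty$, or on the ensemble.

The number $\frac12$ cannot be increased. Take $\phi\equiv+1$ and $\phi\equiv-1$ with probability $\frac14$ each, and otherwise take an equally spaced array of walls with a uniformly random shift. This ensemble is symmetric and associated (Appendix \ref{APP:FKG}). It is also static, with $Q=\frac12$ for all $l$ greater than the spacing, which may be arbitrarily small.

The derivation has three steps. We show that few walls can avoid a large accumulated pull. We then show that a large pull amplifies the difference between any two ordered solutions. Finally we use (\ref{EQN:FKG}) to show that strongly amplifying histories can carry little more than half of the probability.

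\subsection{Density of quiet domains}
\label{SEC:QUIET}

Let $J$ be a negative domain at time $t$, taken as a closed interval. We define its {\em history} $J(s)$ by going backwards in time. Between annihilations we follow the two end walls. On crossing an annihilation time, we pass to the smallest interval that contains all the walls whose limiting positions lie in $J(s)$. With this rule $\phi=+1$ just outside $J(s)$, and the histories of different negative domains remain disjoint. Let $p_J(s)$ be the smallest pull on any wall in $J(s)$.

Fix a length $R$, with $\tau\equiv R^z\leq t$, and a number $G>0$. We call $J$ {\em quiet}, with parameters $(R,G)$, if
\begin{equation}
\label{EQN:QUIETDEF}
\int_{t-\tau/2}^{t}p_J(s)\,ds\leq GR .
\end{equation}

To count quiet domains, consider two walls of the same sign at $r_i<r_j$, separated by $w$. By (\ref{EQN:PULL}), one phase in $(r_i,r_j)$ contributes to $A_i$ and the other contributes to $B_j$. The kernel is at least $w^{-z}$ there, so
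\begin{equation}
\label{EQN:PAIR}
A_i+B_j\geq\sigma w^{-\sigma},
\end{equation}
whatever lies between the two walls.

Suppose that there are $n$ quiet domains per period. At time $s$, choose in each of their histories a wall with pull $p_J(s)$. These walls are distinct, and some number $m\geq n/2$ of them have the same sign. The successive spacings $w_1,\ldots,w_m$ of these $m$ walls add up to $L_\infty$. From (\ref{EQN:PAIR}) and the convexity of $w^{-\sigma}$,
\begin{equation}
\sum_{J\ {\rm quiet}}p_J(s)\geq\sigma\sum_{j=1}^{m}w_j^{-\sigma}
\geq\sigma\,(n/2)^{z}L_\infty^{-\sigma}.
\end{equation}
Integrating over $t-\tau/2<s<t$ and using (\ref{EQN:QUIETDEF}) gives $nGR\geq\frac12\sigma\tau(n/2)^zL_\infty^{-\sigma}$. Hence, for every solution,
\begin{equation}
\label{EQN:SPARSE}
\frac{n}{L_\infty}\leq K_1\frac{G^{1/\sigma}}{R},\qquad
K_1=\left(\frac{2^{2+\sigma}}{\sigma}\right)^{1/\sigma}.
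\end{equation}

\subsection{Amplification of small differences}
\label{SEC:AMP}

Now consider two ordered solutions, $\phi\leq\phi'$. At each time the line divides into a set $P$ where both are positive, a set $M$ where both are negative, and a set $D$ where they differ. The components of $P$ are the positive domains of $\phi$, and those of $M$ are the negative domains of $\phi'$.

We call the closed gap between a component of $P$ and a component of $M$ a {\em bridge} if no other component of $P$ or $M$ lies in it. A bridge may have zero length. One of its ends is a wall of $\phi$ and the other is a wall of $\phi'$. Its interior lies in $D$, so it is contained in a negative domain of $\phi$. Any interval that meets both $P$ and $M$ contains a bridge.

Suppose that at time $t$ there is a bridge inside $[-R/2,R/2]$, and that the negative domain $J$ of $\phi$ that contains it is {\em not} quiet. We show that the two solutions must then have been exponentially close:
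\begin{equation}
\label{EQN:CLOSE}
\int_{t-\tau}^{t-\tau/2}\Big|D(s)\cap[-R,R]\Big|\,ds\leq K_2R^{1+z}e^{-G/4},
\end{equation}
where $|\cdot|$ denotes total length, and $K_2\geq1$ depends only on $\sigma$.

By reflection symmetry we may take $P$ to be on the left. Write the bridge as $[r,r']$, with length $d=r'-r$, and trace it backwards in time. Between the annihilation times of the two solutions, the components of $P$ and $M$ keep their order, so the bridge is carried along by its end walls.

At an annihilation time, choose $y<r$ and $y'>r'$ so close to the bridge that no wall has its limiting position in $[y,r)$ or $(r',y']$. Just before the annihilation, $y$ is in $P$ and $y'$ is in $M$. Between them there is a bridge with $P$ on its left, and its limiting position lies within $[r,r']$. We continue backwards along this bridge.

In forward time, then, the bridge can only expand at an annihilation. It also remains inside $J(s)$, by the definition of the history. The pull $p(s)$ on its wall $r$ is therefore at least $p_J(s)$.

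Between annihilations we apply (\ref{EQN:PULL}) to both ends. To the right of $r'$, the positive set of $\phi'$ is that of $\phi$ together with $D$. To the left of $r'$, the negative set of $\phi'$ is that of $\phi$ with $D$ removed. This gives the identity
\begin{eqnarray}
\label{EQN:DDOT}
\dot d&=&\sigma\int_{y>r',\ \phi=+1}\left[(y-r')^{-z}-(y-r)^{-z}\right]dy
\nonumber\\
&&+\ \sigma\int_{y<r,\ \phi=-1}\left[(r-y)^{-z}-(r'-y)^{-z}\right]dy+I,
\end{eqnarray}
where
\begin{equation}
\label{EQN:INJECT}
I=\sigma\int_{D\setminus[r,r']}|y-r'|^{-z}\,dy .
\end{equation}
Every term is non-negative. Thus $d$ never decreases, and $d(s)\leq d(t)\leq R$.

Put $u=|y-r|$. By the convexity of $u^{-z}$, and since $z>1$, each square bracket in (\ref{EQN:DDOT}) is at least
\begin{equation}
u^{-z}-(u+d)^{-z}\geq u^{-z}\,\frac{d}{u+d}.
\end{equation}
For $u\leq R$ the last factor is at least $d/2R$. The region $u>R$ contributes at most $2R^{-\sigma}$ to the pull $p$. Hence
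\begin{equation}
\label{EQN:GRONWALL}
\dot d\geq\left(\frac{p}{2R}-\frac1\tau\right)d+I .
\end{equation}
Differences elsewhere in the system feed the bridge through $I$, and the pull amplifies the result.

Define $\Gamma(s)=R^{-1}\int_s^tp(s')\,ds'$. We integrate (\ref{EQN:GRONWALL}) up to time $t$, recalling that all jumps of $d$ are upward, and find
\begin{equation}
\label{EQN:TWO}
d(s)\,e^{\Gamma(s)/2}\leq eR\quad(t-\tau\leq s\leq t),\qquad
\int_{t-\tau}^{t}I(s)\,e^{\Gamma(s)/2}\,ds\leq eR .
\end{equation}
If $\Gamma$ is infinite at some times, then $d$ and $I$ vanish there, so $D$ is empty and those times can be ignored.

It remains to control the position of the bridge. Going backwards, $r$ moves continuously at a speed of at most $p$, the length $d$ does not increase, and each jump takes the bridge into itself. It follows that
\begin{equation}
r(t)-R\Gamma(s)\leq r(s)\leq r'(s)\leq r'(t)+R\Gamma(s).
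\end{equation}
Every point of $[-R,R]$ is therefore within $(2+\Gamma)R$ of $r'$, and (\ref{EQN:INJECT}) gives
\begin{equation}
\label{EQN:DBOUND}
\Big|D(s)\cap[-R,R]\Big|\leq d(s)+\sigma^{-1}\tau\,[2+\Gamma(s)]^{z}I(s).
\end{equation}
A bridge that has traveled far pays only a power of $\Gamma$ here, while it gains an exponential in (\ref{EQN:TWO}).

Since $J$ is not quiet, $\Gamma(s)>G$ for all $s\leq t-\tau/2$. Integrating (\ref{EQN:DBOUND}) over $t-\tau<s<t-\tau/2$, and using (\ref{EQN:TWO}), proves (\ref{EQN:CLOSE}) with
\begin{equation}
K_2=e+\frac{e}{\sigma}\,\max_{\Gamma\geq0}\,(2+\Gamma)^ze^{-\Gamma/4}.
\end{equation}

\subsection{Lower bound on growth}
\label{SEC:BOUND}

We do not know in advance on what scale a given realization has stalled, and that scale may vary from one realization to another. We therefore test the configuration on a sequence of shrinking scales, at successively earlier times.

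Rescaling preserves our assumptions on the ensemble, so we set $t=1$. For $k=0,1,2,\ldots$ define
\begin{equation}
\label{EQN:SCALES}
R_k=2^{-k-1},\qquad a_k=4^{-k-1}\eta,\qquad
G_k=4\ln\left(K_2\,a_{k+1}^{-2-z}\right),
\end{equation}
and the times $t_0=1$, $t_{k+1}=t_k-R_k^z$. All the $t_k$ are positive, because $\sum_kR_k^z<1$. Since $\eta\leq\frac12$, we also have
\begin{equation}
\label{EQN:FIT}
2a_k\leq R_k/2,\qquad a_{k+1}^z\leq R_k^z/2 .
\end{equation}

Fix a point $x_0$, and thresholds $\theta_1,\theta_2,\ldots$ in $[0,1)$. Let $W_k$ be the window $|x-x_0|<2a_k$, so that $W_0$ has length $\eta$. The first test is $\chi_0=\pm1$ if $\phi=\pm1$ throughout $W_0$ at time $1$, and $\chi_0=0$ otherwise. For $k\geq1$, let $m_k$ be the average of $\phi(x,s)$ over the box
\begin{equation}
\label{EQN:BOX}
|x-x_0|<a_k,\qquad t_k<s<t_k+a_k^z ,
\end{equation}
and set
\begin{equation}
\chi_k=\left\{\begin{array}{ll}
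{\rm sgn}\,m_k,\quad&|m_k|>\theta_k,\\
0,&|m_k|\leq\theta_k .
\end{array}\right.
\end{equation}
By properties (i) and (ii), each $\chi_k$ is an odd, non-decreasing function of the initial configuration. By property (iii), $\chi_k=0$ implies that $W_k$ contains a wall at time $t_k$.

A realization that starts with $n_0$ walls per period has a wall in $W_k$ at time $t_k$ for at most a fraction $4a_kn_0/L_\infty$ of the points $x_0$. This fraction tends to zero as $k\rightarrow\infty$. For almost every $x_0$, some test is therefore non-zero with probability one. Let $E_\pm$ be the event that the {\em first} non-zero test equals $\pm1$. Symmetry gives ${\rm Prob}(E_\pm)=\frac12$. The event $E_+$ is increasing, because raising $\phi$ cannot lower any of the tests.

We call an initial configuration {\em exceptional} if either of the following occurs:

(a) for some $k\geq0$, the window $W_k$ contains an end of a negative domain that is quiet at time $t_k$, with parameters $(R_k,G_k)$;

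(b) for some $k\geq1$, the test is borderline, in that $\big||m_k|-\theta_k\big|\leq a_k$.

\noindent Let $\beta$ be the probability of being exceptional. Average it over $x_0$ and the $\theta_k$, taken to be independent and uniformly distributed. A window has length $4a_k$ and a domain has two ends, so (\ref{EQN:SPARSE}) gives
\begin{equation}
\label{EQN:BETA}
\overline{\beta}\leq\sum_{k\geq0}8K_1\frac{a_k}{R_k}G_k^{1/\sigma}
+\sum_{k\geq1}2a_k\leq K\eta\,|\ln\eta|^{1/\sigma}.
\end{equation}
In the last step we used $a_k/R_k=2^{-k-1}\eta$, and the fact that $G_k$ is at most a constant times $(k+1)|\ln\eta|$.

Now let $\phi\leq\phi'$, with $\phi$ not exceptional, and suppose that $\chi_k=\chi_k'=0$ for some $k$. At time $t_k$ both solutions have a wall in $W_k$. This window then meets both $P$ and $M$, so it contains a bridge. The negative domain of $\phi$ that contains the bridge has an end in $W_k$, and so is not quiet, since (a) does not occur.

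By (\ref{EQN:FIT}) we may apply (\ref{EQN:CLOSE}), centered on $x_0$, with $t=t_k$, $R=R_k$ and $G=G_k$. Its region of integration contains the box (\ref{EQN:BOX}) for test $k+1$. That box has area $2a_{k+1}^{1+z}$, and $\phi'-\phi=2$ on $D$, so
\begin{equation}
0\leq m_{k+1}'-m_{k+1}\leq
\frac{K_2R_k^{1+z}e^{-G_k/4}}{a_{k+1}^{1+z}}\leq a_{k+1}.
\end{equation}
Since (b) does not occur, $\chi_{k+1}'=\chi_{k+1}$. By induction on $k$ we reach the following conclusion:
\begin{quote}
If $\phi\leq\phi'$, if $\phi$ is not exceptional, and if $\chi_0=\chi_0'=0$, then the first non-zero tests of $\phi$ and $\phi'$ agree.
\end{quote}

We can now apply the FKG inequality. Let $q={\rm Prob}(\chi_0=0)$. By symmetry, this probability is shared equally between $E_+$ and $E_-$. Let $U$ be the increasing event consisting of all $\phi'$ that satisfy $\phi'\geq\phi$ for some non-exceptional $\phi$ in $E_-$ with $\chi_0=0$ (see Appendix \ref{APP:FKG} for measurability). The event $U$ contains all such $\phi$. By the conclusion above, it contains no member of $E_+$ with $\chi_0=0$. Therefore
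\begin{equation}
\label{EQN:U}
{\rm Prob}(U\cap E_-)\geq\frac q2-\beta,\qquad
{\rm Prob}(U\cap E_+)\leq\frac{1-q}{2}.
\end{equation}
On the other hand, (\ref{EQN:FKG}) gives ${\rm Prob}(U\cap E_+)\geq\frac12{\rm Prob}(U)$, which is equivalent to
\begin{equation}
\label{EQN:UFKG}
{\rm Prob}(U\cap E_+)\geq{\rm Prob}(U\cap E_-).
\end{equation}
Equations (\ref{EQN:U}) and (\ref{EQN:UFKG}) together give
\begin{equation}
q\leq\frac12+\beta .
\end{equation}
The average of $q$ over $x_0$ is $1-Q(\eta,1)$. Averaging over $x_0$ and the thresholds, and using (\ref{EQN:BETA}), completes the proof of (\ref{EQN:MAIN}).

\section{Growth laws: correlation length and average domain size}
\label{SEC:GROWTH}

Let $\rho(t)$ be the mean wall density, so that $L(t)=1/\rho(t)$ is the average domain size. Let $C(r,t)=\langle\phi(x,t)\phi(x+r,t)\rangle$, where the brackets now include an average over $x$. The mean-square magnetization of a block of length $l$ is
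\begin{equation}
\label{EQN:V}
V(l,t)=\left\langle\left[\frac1l\int_x^{x+l}\phi(y,t)\,dy\right]^2\right\rangle
=\frac1l\int_{-l}^{l}\left(1-\frac{|r|}{l}\right)C(r,t)\,dr .
\end{equation}
A block with no wall is fully magnetized, and the mean number of walls in a block is $l/L$. Thus
\begin{equation}
\label{EQN:VQ}
V(l,t)\geq Q(l,t)\geq1-l/L(t).
\end{equation}
We define the correlation length by
\begin{equation}
L_c(t)=\sup\left\{l:\ V(l,t)\geq\frac13\right\}.
\end{equation}

Choose $c=c(\sigma)\leq\frac12$ so small that $Kc|\ln c|^{1/\sigma}\leq\frac16$. Then (\ref{EQN:MAIN}) gives $Q(c\,t^{1/z},t)\geq\frac13$, which has four immediate consequences. None of them needs any further assumption.

First, on average at least a third of the system lies in domains of length at least $c\,t^{1/z}$. By reducing $c$, a third can be replaced by any fraction below one half.

Second, by (\ref{EQN:VQ}),
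\begin{equation}
\label{EQN:LC}
L_c(t)\geq c\,t^{1/(1+\sigma)}\qquad\mbox{for all } t>0 .
\end{equation}

Third, $\phi(x,t)$ is a non-decreasing function of the initial configuration, with zero mean, so association implies $C(r,t)\geq0$. For $l\leq L_\infty$ the weight $1-|r|/l$ in (\ref{EQN:V}), folded onto one period, is at most $1$. The structure factor at zero wavenumber is therefore at least $lV(l,t)$, and
\begin{equation}
S(0,t)=\int_0^{L_\infty}C(r,t)\,dr\geq\frac13\min\left(c\,t^{1/(1+\sigma)},L_\infty\right).
\end{equation}

Fourth, by the time $(L_\infty/c)^{1+\sigma}$ the system has lost all of its walls with probability at least $\frac13$, however many it had at the start.

To bound $L(t)$ itself on both sides we need some relation between the two lengths. The static ensemble described after (\ref{EQN:MAIN}) shows that this cannot be avoided within our class, since there $L$ is constant while $L_c$ is infinite. It is enough to suppose that, for some number $X$ and some starting time $t_*$,
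\begin{equation}
\label{EQN:SINGLE}
L_c(s)\leq XL(s)<\infty,\qquad t_*\leq s\leq t ,
\end{equation}
with $L(t_*)>0$. The equal-time scaling form $C(r,s)=f(r/L(s))$, with $f$ vanishing at large argument, makes $L_c/L$ constant and so implies (\ref{EQN:SINGLE}). Our condition does not require a scaling function to exist, and it involves neither two-time correlations nor the energy. We show that it gives
\begin{equation}
\label{EQN:LAW}
\frac{c}{X}\,t^{1/(1+\sigma)}\leq L(t)\leq3X\max\left[L(t_*),\ 48\,t^{1/(1+\sigma)}\right].
\end{equation}

The lower bound follows at once from (\ref{EQN:LC}). The upper bound comes from the slow collapse of large domains, which is also the mechanism used in \cite{Helmers}. By property (iii), a point that is more than $2(t-s)^{1/z}$ from every wall at time $s$ keeps its sign until time $t$. The other points occupy a mean fraction of at most $4(t-s)^{1/z}/L(s)$ of the system, and so
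\begin{equation}
\label{EQN:FREEZE}
|V(l,t)-V(l,s)|\leq2\langle|\phi(x,t)-\phi(x,s)|\rangle\leq\frac{16\,(t-s)^{1/z}}{L(s)} .
\end{equation}
This holds for any pair of times. Since $L$ is non-decreasing, $V$ is continuous in time from $t_*$ onwards.

Take $l=L(t)/3$, for which $V(l,t)\geq\frac23$ by (\ref{EQN:VQ}). If $V(l,t_*)\geq\frac13$, then $l\leq L_c(t_*)\leq XL(t_*)$. Otherwise there is an intermediate time $s$ at which $V(l,s)=\frac13$, so that $l\leq L_c(s)\leq XL(s)$. In that case the left side of (\ref{EQN:FREEZE}) is at least $\frac13$, which forces $L(s)\leq48\,t^{1/z}$. The two cases together give (\ref{EQN:LAW}). By (\ref{EQN:LC}) and (\ref{EQN:SINGLE}), $L_c$ obeys the same law.

This derivation uses only the bound $V(c\,t^{1/z},t)\geq\frac13$, together with (\ref{EQN:VQ}) and (\ref{EQN:FREEZE}). None of these contains $L_\infty$. Equations (\ref{EQN:LC}) and (\ref{EQN:LAW}) therefore also hold for any limit of $V$ and $\rho$ as $L_\infty\rightarrow\infty$.

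\section{Conclusions}
\label{SEC:CONC}

For 1D domain walls with long-range forces, we have proved that domains of size $t^{1/(1+\sigma)}$ or larger occupy a finite fraction of the system at every time. The result holds for all $\sigma>0$ and for all symmetric associated initial conditions, and it makes no use of scaling. The physical picture is that a dense array of walls can survive only by remaining finely balanced. Finely balanced states are almost unordered with respect to one another, and a ferromagnetically correlated ensemble can place little more than half of its weight on them. The FKG inequality applies on whatever scale the system has reached, so the argument never has to wait for a microscopic fluctuation to grow. This is why the bound contains no logarithm of the time.

The bound is uniform in the system size and the initial density. It rules out any anomalously slow growth of the correlation length, in particular in the range $\sigma\leq1$ that was questioned in \cite{Lee93}. If $L_c/L$ stays bounded, then (\ref{EQN:LAW}) establishes the growth law of Rutenberg and Bray \cite{RB} with constants on both sides. Any other exponent, or any logarithmic correction, would require two lengths whose ratio is unbounded.

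Several questions remain open. We have not proved that $L_c/L$ stays bounded after a quench from uncorrelated initial conditions, so the two-sided law (\ref{EQN:LAW}) is conditional, unlike (\ref{EQN:MAIN}) and (\ref{EQN:LC}). A proof would have to use more than association. We have not shown that $L/t^{1/(1+\sigma)}$ converges, and our constants are not estimates of the amplitudes measured in \cite{RB}. Finally, we have not derived the wall dynamics from the soft-spin equation.

\appendix

\section{Domain-wall dynamics in a periodic system}
\label{APP:DYN}

Well-posedness on the line, for a wide class of forces, is proved in \cite{Meurs}. For alternating walls in a periodic system there is a short direct argument.

The right side of (\ref{EQN:MOTION}) is smooth while all the gaps $l_i=r_{i+1}-r_i$ are positive. From (\ref{EQN:ALT}),
\begin{equation}
\dot l_i=A_{i+1}-B_{i+1}-A_i+B_i\geq-2l_i^{-\sigma},
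\end{equation}
so $l_i^z+2zt$ is non-decreasing. If the smooth solution ends at a finite time, each gap therefore has a limit, and at least one of these limits is zero. Over one period $\sum_iA_i=\sum_iB_i$, so $\sum_ir_i$ is constant and each wall position also has a limit.

We delete the domains of zero length and restart from the remaining configuration. When several walls meet at one point, this leaves one wall if their number is odd and none if it is even. Each restart removes at least two walls per period, so there are finitely many restarts. The solution is unique, and is continuous in time in the $L^1$ distance over one period.

To prove property (ii), suppose that $\phi\leq\phi'$ at time $s_0$, and let $s_1$ be the next annihilation time of either solution. The claim is trivial if either solution has no walls. Otherwise, construct $\phi'_\epsilon$ by moving each wall of $\phi'$ a small distance $\epsilon$ into the negative phase at time $s_0$, and adding a drift $\epsilon$ in the same direction to its equation of motion. As $\epsilon\rightarrow0$, the walls of $\phi'_\epsilon$ converge to those of $\phi'$ on compact subintervals of $[s_0,s_1)$.

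At time $s_0$ the positive domains of $\phi$ are strictly separated from the negative domains of $\phi'_\epsilon$. At a first contact they would form a bridge with $d=0$ and $\dot d\leq0$. However, the identity (\ref{EQN:DDOT}) uses the ordering only at that instant, and with the added drift it gives $\dot d\geq\epsilon$. So there is no contact. Letting $\epsilon\rightarrow0$ gives $\phi\leq\phi'$ up to $s_1$, and continuity in $L^1$ carries the inequality through $s_1$. We then repeat the argument.

\section{Associated initial conditions}
\label{APP:FKG}

The FKG theorem \cite{FKG} implies that increasing functions have non-negative covariance in any finite Ising system with non-negative pair couplings. Letting each spin fill one cell of the period gives an associated ensemble, which is symmetric in zero field. Independent spins are the case of zero coupling.

For Poisson walls of density $\rho_0$, take a ring of $n$ cells with nearest-neighbor coupling, such that a broken bond has relative weight $\rho_0L_\infty/n$. As $n\rightarrow\infty$ this converges in distribution, in the $L^1$ distance, to a Poisson process of walls conditioned to have an even number per period, with a random overall sign.

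Association survives such limits \cite{Lindqvist}, for the following reason. The covariance inequality passes to the limit for bounded increasing Lipschitz functions. The indicator of a closed increasing event $E$ is the limit of the functions $\max[0,1-j\,{\rm dist}(\phi,E)]$ as $j\rightarrow\infty$, and these are of that type. Finally, the set of configurations lying above some member of a compact set is closed and increasing. Any increasing Borel event contains such sets of nearly the same probability.

The same observation deals with the measurability of $U$ in section \ref{SEC:BOUND}. One generates $U$ from a compact subset of the stated configurations, at an arbitrarily small cost in the first inequality of (\ref{EQN:U}).

It remains to check the static ensemble described after (\ref{EQN:MAIN}). Distinct shifts of the periodic array have equal magnetization, so no two of them are ordered. Apart from trivial cases, an increasing event consists of $\phi\equiv+1$ and a set of shifts. If two such sets of shifts have total probability $u\leq1$, then
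\begin{equation}
{\rm Prob}(E\cap E')\geq\max\left(\frac14,\ u-\frac14\right)
\geq\frac14\left(\frac12+u\right)^2\geq{\rm Prob}(E)\,{\rm Prob}(E').
\end{equation}
The ensemble is therefore associated. It is symmetric because reversing the sign of the array is the same as shifting it by one spacing.

\end{document}
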